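\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3.4cm,right=3.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\link}{link}
\newcommand{\Hred}{\widetilde{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}

\title[Pure resolutions of any degree type]{A short construction of Stanley-Reisner ideals with pure resolutions of any degree type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Carey and Katzman that every sequence of positive integers is the degree type of a Stanley-Reisner ideal with a pure resolution. We start from the boundary of a simplex and repair its links one at a time, each by attaching a single cone. A count of vertices shows that the process never overshoots the required degrees.
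\end{abstract}

\maketitle

\section{Introduction}\label{Section: Introduction}

This paper concerns the degrees that can occur in a pure resolution of a square-free monomial ideal.

Fix a field $\KK$ of any characteristic, and let $R=\KK[x_1,\dots,x_n]$. The number of variables is allowed to vary. For a finitely generated graded $R$-module $M$, the Betti number $\beta_{j,d}(M)$ counts the summands $R(-d)$ in the $j$th term of a minimal graded free resolution of $M$. These numbers form the \emph{Betti diagram} $\beta(M)$. The resolution and the diagram are \emph{pure} if each term is generated in a single degree.

Boij and S\"oderberg \cite{BoijSoderberg08} conjectured that the degrees in a pure resolution of a Cohen-Macaulay module can be prescribed freely. This was proved in characteristic zero in \cite{EFW11}, and over all fields in \cite{EisenbudSchreyer09}. Stanley-Reisner ideals are more constrained. Eagon and Reiner \cite{EagonReiner98} characterised those with linear resolutions, Bruns and Hibi \cite{BrunsHibi95} found examples of pure resolutions and restrictions on their degrees, and Francisco, Mermin and Schweig \cite{FMS16} determined which lcm lattices support a pure resolution.

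\subsection{The Theorem of Carey and Katzman}

The constraints disappear if one prescribes only the differences between consecutive degrees.

\begin{defn}
Following \cite{CareyKatzman24}, we say that a pure minimal resolution
$$0\rightarrow R(-c_p)^{\beta_{p,c_p}}\rightarrow\dots\rightarrow R(-c_1)^{\beta_{1,c_1}}\rightarrow R(-c_0)^{\beta_{0,c_0}}$$
of length $p$, or its Betti diagram, has \emph{degree type} $(d_p,\dots,d_1)$, where $d_j=c_j-c_{j-1}$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.5]{CareyKatzman24}, see also \cite{Carey24}}]\label{Theorem: Main}
Every sequence $\bd=(d_p,\dots,d_1)$ of positive integers is the degree type of a pure Betti diagram $\beta(I)$, for some Stanley-Reisner ideal $I$.
\end{thm}

The original proof passes from one pure resolution to another, by operations on simplicial complexes which raise one entry of the degree type. To show that these operations preserve purity, it uses several deformation retractions, a description of the links in a barycentric subdivision, the K\"unneth formula for joins, and a case analysis of the resulting links.

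Our proof does not keep the intermediate resolutions pure. It maintains only an inequality: a face whose link has homology in a given degree may be too small, but is never too large. If a face is too small, we cone off the offending homology of its link. This affects only the faces containing it, and we never compute the effect on the larger ones, since the size of the new faces already guarantees the inequality. The only tools are Hochster's formula and the long exact sequence in homology. The price is that our complexes depend on choices, whereas those of \cite{CareyKatzman24} are canonical and symmetric.

We take from \cite{CareyKatzman24} the translation of the problem into a condition on the sizes of faces, and the plan of enlarging the boundary of a simplex by new vertices associated to faces. Killing homology by attaching cones is a classical device in topology (see \cite[Chapter 4]{Hatcher02} for its homotopy version). The subcomplexes over which we take cones are close relatives of the simplicial spanning trees of \cite{Kalai83,DKM09}.

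Section \ref{Section: Tools} fixes notation and recalls two standard facts, and Section \ref{Section: Construction} proves Theorem \ref{Theorem: Main}. Section \ref{Section: Field} is a supplement, not needed for the theorem, which shows that the choices can be made independently of $\KK$.

\section{Elementary notions and tools}\label{Section: Tools}

A \emph{complex} is a finite family of finite sets, its \emph{faces}, which is closed under taking subsets. We allow the \emph{void} complex, which has no faces at all. The \emph{size} of a face is its number of vertices. For a complex $\Delta$ and any finite set $\tau$, put
$$\link_\Delta\tau=\{\rho : \rho\cap\tau=\emptyset,\ \rho\cup\tau\in\Delta\}.$$
This is void when $\tau\notin\Delta$.

We write $C(L)$ for the augmented chain complex of $L$ over $\KK$, \emph{graded by size}. Thus the faces of size $j$ form a basis of $C_j(L)$, and $H_j(C(L))=\Hred_{j-1}(L;\KK)$. For a subcomplex $Z\subseteq L$ we put $C(L,Z)=C(L)/C(Z)$. Finally, for $j\geq 0$ we set
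$$b_j(\Delta,\tau)=\dim_\KK H_j\big(C(\link_\Delta\tau)\big),$$
which is zero when $\tau\notin\Delta$.

If $\Delta$ is a complex on $\{1,\dots,n\}$, the monomials $\prod_{k\notin F}x_k$ with $F\in\Delta$ generate the Stanley-Reisner ideal $I_{\Delta^*}$ of the Alexander dual of $\Delta$. Its Betti numbers are given by the dual form of Hochster's formula.

\begin{thm}[{\cite[Proposition 1]{EagonReiner98}, \cite[Corollary 1.40]{MillerSturmfels05}}]\label{Theorem: Hochster}
For all $j$ and $d$ we have
$$\beta_{j,d}(I_{\Delta^*})=\sum_{\tau\in\Delta,\ |\tau|=n-d}b_j(\Delta,\tau).$$
\end{thm}

The second fact is the relative form of the statement that cones are acyclic.

\begin{lem}\label{Lemma: Cones}
Let $A\subseteq B$ be complexes, and suppose that the family $B\setminus A$ is closed under adding and removing some vertex $v$. Then $C(B,A)$ is acyclic, so $C(A)$ and $C(B)$ have the same homology.
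\end{lem}
\begin{proof}
Orient the faces using an order in which $v$ comes first. The map sending $\rho\in B\setminus A$ to $\rho\cup\{v\}$ if $v\notin\rho$, and to $0$ otherwise, is a contracting homotopy of $C(B,A)$.
\end{proof}

\section{Pure Resolutions of a Given Degree Type}\label{Section: Construction}

\subsection{The Cone Operation}

The whole construction consists of repeating the following operation.

\begin{defn}\label{Definition: Operation}
Let $\sigma$ be a face of $\Delta$, let $Z$ be a subcomplex of $\link_\Delta\sigma$, and let $u$ be a new vertex. We define the complex
$$\Delta[\sigma,Z]=\Delta\cup\big\{\alpha\cup\zeta\cup\{u\} : \alpha\subseteq\sigma,\ \zeta\in Z\big\}.$$
Its faces containing $u$ are called \emph{new}.
\end{defn}

\begin{lem}\label{Lemma: Links}
Let $L=\link_\Delta\sigma$ and $\Delta'=\Delta[\sigma,Z]$, where all faces of $Z$ have size at most $i$. For every finite set $\tau$ and every $j\geq0$ the following hold.
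\begin{enumerate}
\item $b_j(\Delta',\sigma)=\dim_\KK H_j(C(L,Z))$.
\item If $\tau\nsupseteq\sigma$, then $b_j(\Delta',\tau)=b_j(\Delta,\tau)$.
\item If $|\tau|+j>|\sigma|+i+1$, then $b_j(\Delta',\tau)=b_j(\Delta,\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The link of $\sigma$ in $\Delta'$ is $L\cup Y$, where $Y$ is the cone over $Z$ with apex $u$. Now $C(Y)$ is acyclic, and $C(L\cup Y,Y)=C(L,Z)$.

(2) Choose $v\in\sigma\setminus\tau$. The faces of $\link_{\Delta'}\tau$ outside $\link_\Delta\tau$ are the sets $\rho$ disjoint from $\tau$ for which $\rho\cup\tau$ is new. This family is closed under adding and removing $v$, so Lemma \ref{Lemma: Cones} applies.

(3) New faces have size at most $|\sigma|+i+1$. Hence the two links of $\tau$ have the same faces of sizes $j$ and $j+1$, and these faces determine $H_j$.
\end{proof}

A suitable $Z$ removes all the homology of $L$ up to any chosen degree, and creates none.

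\begin{lem}\label{Lemma: Choice}
For every complex $L$ and every $i\geq 0$ there is a subcomplex $Z\subseteq L$, with faces of size at most $i$, such that
$$H_j(C(L,Z))\cong\begin{cases}0&\text{if }j\leq i,\\ H_j(C(L))&\text{if }j>i.\end{cases}$$
\end{lem}
\begin{proof}
Write $C_j=C_j(L)$. Choose a set $T$ of faces of size $i$ which maps to a basis of $C_i/\partial C_{i+1}$, so that $C_i=\KK T\oplus\partial C_{i+1}$. Let $Z$ consist of $T$ and all faces of $L$ of size less than $i$. Then $C(L,Z)$ is isomorphic to
$$\dots\rightarrow C_{i+2}\rightarrow C_{i+1}\rightarrow\partial C_{i+1}\rightarrow 0,$$
which has the stated homology.
\end{proof}

\subsection{Proving Theorem \ref{Theorem: Main}}

Fix $\bd=(d_p,\dots,d_1)$, and put $s_j=d_{j+1}+\dots+d_p$ for $0\leq j\leq p$. Then $s_p=0$, and since the entries of $\bd$ are positive,
\begin{equation}\label{Equation: Gaps}
s_i+(i-j)\leq s_j\qquad\text{for }0\leq j\leq i\leq p.
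\end{equation}
By Theorem \ref{Theorem: Hochster}, we are looking for a complex in which $b_j(\Delta,\tau)\neq0$ forces $|\tau|=s_j$. We split this equality into two inequalities.

\begin{defn}
A complex $\Delta$ is \emph{admissible} if $b_j(\Delta,\tau)\neq0$ implies that $j\leq p$ and $|\tau|\leq s_j$. A face $\tau$ is \emph{deficient} if $b_j(\Delta,\tau)\neq 0$ for some $j\leq p$ with $|\tau|<s_j$.
\end{defn}

\begin{prop}\label{Proposition: Repair}
Let $\sigma$ be a deficient face of an admissible complex $\Delta$. There is an admissible complex $\Delta'=\Delta[\sigma,Z]$ in which $\sigma$ is not deficient.
\end{prop}
\begin{proof}
Let $i$ be the largest index with $|\sigma|<s_i$, and take $Z$ from Lemma \ref{Lemma: Choice}, applied to $\link_\Delta\sigma$ and $i$. By Lemma \ref{Lemma: Links}(1), the number $b_j(\Delta',\sigma)$ is zero for $j\leq i$ and equals $b_j(\Delta,\sigma)$ for $j>i$. So $\sigma$ still satisfies the admissibility condition, and is no longer deficient.

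It remains to check the condition when $\tau\neq\sigma$ and $b_j(\Delta',\tau)\neq b_j(\Delta,\tau)$. By parts (2) and (3) of Lemma \ref{Lemma: Links}, we then have $\tau\supsetneq\sigma$ and $|\tau|+j\leq|\sigma|+i+1$. Together with (\ref{Equation: Gaps}), these give
\begin{equation}\label{Equation: Count}
j\leq i\qquad\text{and}\qquad|\tau|\leq(|\sigma|+1)+(i-j)\leq s_i+(i-j)\leq s_j,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Main}]
Start with the boundary of the $p$-simplex. Each of its links is again the boundary of a simplex, and $b_j(\Delta,\tau)$ is $1$ for faces of size $p-j$ and $0$ otherwise. As $p-j\leq s_j$, this complex is admissible. Its empty face is not deficient.

Apply Proposition \ref{Proposition: Repair} for as long as there is a deficient face $\sigma$. Deficient faces have size less than $s_0$. Let $N_m$ be the number of them of size $m$. By Lemma \ref{Lemma: Links}(2), each step lowers $N_{|\sigma|}$ by one and leaves $N_m$ unchanged for $m<|\sigma|$. So the tuple $(N_0,\dots,N_{s_0-1})$ of nonnegative integers decreases lexicographically, and the process stops. By the same lemma, the numbers $b_j(\Delta,\emptyset)$ never change, since the empty face is never deficient and so is never chosen.

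The final complex $\Delta$ is admissible, has no deficient faces, and satisfies $b_p(\Delta,\emptyset)=1$. Label its vertices $1,\dots,n$ and put $I=I_{\Delta^*}$. By Theorem \ref{Theorem: Hochster}, we have $\beta_{p,n}(I)=1$, and $\beta_{j,d}(I)=0$ unless $j\leq p$ and $d=n-s_j$. Thus the minimal resolution of $I$ is pure of length $p$, with $c_j=n-s_j$. Its degree type is $\bd$, because $c_j-c_{j-1}=s_{j-1}-s_j=d_j$.
\end{proof}

\begin{ex}
Let $\bd=(2,1)$, so that $(s_0,s_1,s_2)=(3,2,0)$. We describe complexes by their facets, and begin with $\langle 12,13,23\rangle$. Its three vertices are deficient. For each of them $i=1$, and the set $T$ of Lemma \ref{Lemma: Choice} consists of one vertex from each component of the link.
$$\begin{array}{c|c|c|c|c}
\sigma&\text{current link}&Z&u&\text{new facets}\\ \hline
1&\langle 2,3\rangle&\langle 2,3\rangle&4&124,\ 134\\
2&\langle 14,3\rangle&\langle 3,4\rangle&5&235,\ 245\\
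3&\langle 14,25\rangle&\langle 4,5\rangle&6&346,\ 356
\end{array}$$
The result is an annulus with six triangles and six interior edges, in which the link of every vertex is a path. No deficient faces remain, and the ideal has the resolution
$$0\rightarrow R(-6)\rightarrow R(-4)^6\rightarrow R(-3)^6.$$
\end{ex}

\section{Independence of the Field}\label{Section: Field}

The set $T$ in Lemma \ref{Lemma: Choice} may depend on the characteristic of $\KK$. This does not matter for Theorem \ref{Theorem: Main}, where the field is fixed. However, the complexes of \cite{CareyKatzman24} are defined without reference to a field, and we now show that ours can be too. We replace the choice of a basis by a matching of faces, in the manner of discrete Morse theory \cite{Forman98}.

\begin{prop}
For every sequence $\bd$ of positive integers, there is a single complex $\Delta$ such that $\beta(I_{\Delta^*})$ is pure of degree type $\bd$ over every field.
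\end{prop}
\begin{proof}
We repeat the construction. We now call a complex admissible if it is so over every field, and a face deficient if it is so over some field, and we always choose a deficient face $\sigma$ of least size. Let $L$ be its link and $i$ the largest index with $|\sigma|<s_i$. It is enough to find $Z\subseteq L$, with faces of size at most $i$, such that over every field $H_j(C(L,Z))\neq0$ implies $j\leq p$ and $s_j=|\sigma|$. The proofs of Proposition \ref{Proposition: Repair} and Theorem \ref{Theorem: Main} then apply to all fields at once.

Suppose this has been done at the earlier steps, producing $\Delta_0\subseteq\dots\subseteq\Delta_r$ with $\Delta_t=\Delta_{t-1}[\sigma_t,Z_t]$. A face can become deficient only when a smaller face is chosen. So the sizes of the chosen faces never decrease, and no $\sigma_t$ equals $\sigma$. Put $L_t=\link_{\Delta_t}\sigma$, so that $L_r=L$, and let $L_{-1}$ be void.

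Whenever $\sigma_t\nsubseteq\sigma$, fix a vertex $v_t\in\sigma_t\setminus\sigma$, and match the faces of $L_t\setminus L_{t-1}$ in pairs by adding or removing $v_t$, as in the proof of Lemma \ref{Lemma: Links}(2). An unmatched face $\rho\in L$ of size $j$ satisfies $j\leq p$ and $|\sigma|\leq s_j$. Indeed, if $\rho\in L_0$ then $|\sigma|+j\leq p$. Otherwise $\rho\cup\sigma$ was new at a step with $\sigma_t\subsetneq\sigma$, and (\ref{Equation: Count}) applies with $(\sigma_t,\sigma)$ in place of $(\sigma,\tau)$.

Let $Z$ consist of the faces of $L$ of size at most $i$ which are not matched with a face of size $i+1$. It contains all faces of $L$ of size less than $i$, so it is a subcomplex. It contains both or neither of the faces in each matched pair. An unmatched face outside $Z$ has size $j>i$, and hence $s_j=|\sigma|$ by the maximality of $i$. Therefore each quotient $C(Z\cup L_t,Z\cup L_{t-1})$ is either acyclic by Lemma \ref{Lemma: Cones}, or is spanned by faces whose size $j$ satisfies $s_j=|\sigma|$. These quotients come from a filtration of $C(L,Z)$, so the long exact sequences give the required vanishing.
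\end{proof}

\begin{thebibliography}{99}

\bibitem{BoijSoderberg08}
M.~Boij and J.~S\"oderberg.
\emph{Graded Betti numbers of Cohen-Macaulay modules and the multiplicity conjecture,}
Journal of the London Mathematical Society {\bf 78} (2008), 85--106.

\bibitem{BrunsHibi95}
W.~Bruns and T.~Hibi.
\emph{Stanley-Reisner rings with pure resolutions,}
Communications in Algebra {\bf 23} (1995), 1201--1217.

\bibitem{Carey24}
D.~Carey.
\emph{Betti Cones of Stanley-Reisner Ideals,}
PhD thesis, University of Sheffield, arXiv:2401.05962 (2024).

\bibitem{CareyKatzman24}
D.~Carey and M.~Katzman.
\emph{Stanley-Reisner ideals with pure resolutions,}
arXiv:2409.05481 (2024).

\bibitem{DKM09}
A.~M.~Duval, C.~J.~Klivans and J.~L.~Martin.
\emph{Simplicial matrix-tree theorems,}
Transactions of the American Mathematical Society {\bf 361} (2009), 6073--6114.

\bibitem{EagonReiner98}
J.~A.~Eagon and V.~Reiner.
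\emph{Resolutions of Stanley-Reisner rings and Alexander duality,}
Journal of Pure and Applied Algebra {\bf 130} (1998), 265--275.

\bibitem{EFW11}
D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman.
\emph{The existence of equivariant pure free resolutions,}
Annales de l'Institut Fourier {\bf 61} (2011), 905--926.

\bibitem{EisenbudSchreyer09}
D.~Eisenbud and F.-O.~Schreyer.
\emph{Betti numbers of graded modules and cohomology of vector bundles,}
Journal of the American Mathematical Society {\bf 22} (2009), 859--888.

\bibitem{Forman98}
R.~Forman.
\emph{Morse theory for cell complexes,}
Advances in Mathematics {\bf 134} (1998), 90--145.

\bibitem{FMS16}
C.~A.~Francisco, J.~Mermin and J.~Schweig.
\emph{LCM lattices supporting pure resolutions,}
Proceedings of the American Mathematical Society {\bf 144} (2016), 2315--2325.

\bibitem{Hatcher02}
A.~Hatcher.
\emph{Algebraic Topology,}
Cambridge University Press, 2002.

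\bibitem{Kalai83}
G.~Kalai.
\emph{Enumeration of $\mathbb{Q}$-acyclic simplicial complexes,}
Israel Journal of Mathematics {\bf 45} (1983), 337--351.

\bibitem{MillerSturmfels05}
E.~Miller and B.~Sturmfels.
\emph{Combinatorial Commutative Algebra,}
Graduate Texts in Mathematics {\bf 227}, Springer, New York, 2005.

\end{thebibliography}

\end{document}
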